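# Burgers–FKPP fronts to all orders and uniformly across the pulled–pushed transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+\beta uu_x=u_{xx}+u-u^2$ for front-like data, with no monotonicity or steepness assumption. We locate the front by a single formula whose error is uniform in $\beta$ through the transition at $\beta=2$. This proves, for this equation, a crossover law predicted by Derrida. For each $\beta\le2$ we then expand the position and the shape of the front to all orders. At $\beta=2$ the first terms prove a conjecture of An, Henderson and Ryzhik. At $\beta=0$ the result proves the full Fisher–KPP expansion predicted by Graham.

## 1. Introduction

Consider
$$u_t+\beta uu_x=u_{xx}+u-u^2,\qquad u(0,\cdot)=u_0. \tag{1.1}$$
Throughout,
$$k=\beta/2,\qquad r=1/\max(1,k),\qquad c=r+1/r .$$
The minimal wave speed is $c$. The corresponding wave $\phi=\phi_\beta$ connects $1$ to $0$ and has $\phi'<0$. We normalize it by $\phi(0)=1/2$. For $\beta\ge2$ it is $1/(1+e^{kx})$. See [1, Appendix A].

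### Previous results

An, Henderson and Ryzhik [1] considered rapidly decaying data that are monotone and steeper than $\phi$. They proved convergence to $\phi$ at the position
$$2t-\tfrac32\log t+\text{const}\ \ (\beta<2),\qquad 2t-\tfrac12\log t+\text{const}\ \ (\beta=2),\qquad ct+\text{const}\ \ (\beta>2).$$
The error is $o(1)$ in the first two cases and exponentially small in the third. For $\beta\le2$ they formally derived the next two terms, of orders $t^{-1/2}$ and $t^{-1}\log t$, by the method of [5]. The $t^{-1/2}$ terms go back to Ebert and van Saarloos [9].

Wider classes of nonlinearities, and rates of convergence in shape, are studied in [2, 3]. Patterson [14] treats a class containing (1.1) with $0\le\beta\le2$. That paper obtains the position up to $O(1)$ without steepness, and an $O(1/t)$ bound on the shape for steep data.

More is known for $\beta=0$. After Bramson [7], the $t^{-1/2}$ term was proved by Nolen, Roquejoffre and Ryzhik [13]. Graham [10] proved an expansion with error $O(t^{-3/2+\varepsilon})$ and predicted its form to all orders.

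These results all fix $\beta$. For a solvable free boundary model, Derrida [8] formally computed the crossover between the three regimes. He asked whether it also holds for equations such as (1.1).

### New results

We assume only that $u_0$ is measurable and
$$0\le u_0\le1,\qquad \liminf_{x\to-\infty}u_0(x)>0,\qquad u_0(x)\le Ce^{-\lambda x}\ \text{ for some }\lambda>1. \tag{H}$$
Define
$$F(s)=\frac2{\sqrt\pi}\int_0^\infty we^{2sw-w^2}\,dw=\frac1{\sqrt\pi}+se^{s^2}\operatorname{erfc}(-s).$$
Then $F(s)\sim1/(2\sqrt\pi s^2)$ as $s\to-\infty$, and $F(s)=2se^{s^2}+F(-s)$.

**Theorem 1 (all $\beta$, uniformly).** Assume (H). There is a continuous function $x_\infty:\mathbb R\to\mathbb R$, with $x_\infty(2)=\log\int e^xu_0\,dx$, such that
$$X_\beta(t)=2t+r\log\frac{F((k-1)\sqrt t)}{\sqrt t}+x_\infty(\beta)$$
satisfies, for every $\beta_0>0$,
$$\sup_{|\beta|\le\beta_0}\ \sup_{x\in\mathbb R}\,|u(t,x)-\phi_\beta(x-X_\beta(t))|\le Ct^{-1/4},\qquad t\ge1. \tag{1.2}$$
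For fixed $\beta>2$, the difference $u(t,x)-\phi(x-ct-x_*)$ tends to zero uniformly and exponentially fast, where
$$x_*=k\log\Big(\frac{k\sin(\pi/k^2)}{\pi}\int e^{x/k}u_0\,dx\Big).$$

By parabolic regularity and interpolation, the convergence also holds in $C^1$. Hence for large $t$ there is a unique $m(t)$ with $u(t,m(t))=1/2$, and $m=X_\beta+O(t^{-1/4})$. In particular, if $t\to\infty$ and $(k-1)\sqrt t\to s\in\mathbb R$, then
$$m(t)=2t-\tfrac12\log t+\log F(s)+\log\int e^xu_0\,dx+o(1).$$
This is Derrida's crossover formula, including the constant.

**Theorem 2 (all orders).** Assume (H) and fix $\beta\le2$. Let $\nu=3/2$ if $\beta<2$, and $\nu=1/2$ if $\beta=2$. There are numbers $c_{il}$ and bounded smooth functions $U_{il}$, $i,l\ge0$, such that for every integer $J\ge2$,
$$m(t)=2t-\nu\log t+\sum_{i+2l\le J}c_{il}\,t^{-i/2}\Big(\frac{\log t}t\Big)^l+o(t^{-J/2}), \tag{1.3}$$
$$u(t,m(t)+y)=\phi(y)+\frac1t\sum_{i+2l\le J-2}U_{il}(y)\,t^{-i/2}\Big(\frac{\log t}t\Big)^l+o(t^{-J/2}), \tag{1.4}$$
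uniformly in $y\in\mathbb R$. The first coefficients are:

| | $c_{00}$ | $c_{10}$ | $c_{01}$ |
|---|---|---|---|
| $\beta<2$ | $x_\infty(\beta)-\log\big(2\sqrt\pi(1-k)^2\big)$ | $-3\sqrt\pi$ | $\frac98(5-6\log2)$ |
| $\beta=2$ | $\log\big(\pi^{-1/2}\int e^xu_0\,dx\big)$ | $-\frac12\sqrt\pi$ | $\frac14(1-\log2)$ |

The function $U_{00}$ is the bounded solution of
$$U''+2U'-\beta(\phi U)'+(1-2\phi)U=\nu\phi',\qquad U(0)=0. \tag{1.5}$$
The numbers $c_{0l}$ ($l\ge1$) and $c_{1l}$ ($l\ge0$) depend only on $\nu$. The functions $U_{0l}$ and $U_{1l}$ do not depend on $u_0$.

Theorem 2 proves the expansions derived formally in [1] and continues them to all orders. It shows that the rate $1/t$ in [14] is sharp for (1.1). To my knowledge, the terms beyond order $1/t$ are new even for $\beta=0$, where they confirm the prediction of [10]. The exponential convergence in Theorem 1 is of classical type [15] and is included for completeness.

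### Method

Inverting $1+k\partial_x$ turns (1.1) into an equation of KPP type. For $k$ near or above $1$, its initial datum decays like $e^{-x/k}$. The transition at $k=1$ thus becomes a property of the initial datum. An analogous map for a free boundary problem was introduced in [4] and made rigorous in [6].

Ahead of the front we use an exact reflected Duhamel formula, a physical-space relative of the identity in [5]. We match at distance $t^\gamma$ from the front, as in [12, 13]. Each pass between the two regions gains a power of $t$, and iteration gives all orders.

**Conventions.** The symbol $\tilde O(f)$ means $O(f\log^Ct)$ for some $C$. "Negligible" means $O(t^{-n})$ for every $n$. In Sections 2–4, constants are uniform for $|\beta|\le\beta_0$ unless $\beta$ is said to be fixed.

## 2. Reduction to a KPP equation

From now on $u(t,x)$ stands for $u(t,x+ct)$. Put $D=1+k\partial_x$ and $\sigma=c/2-r\ge0$. Then $u_t=u_{xx}+cu_x+u-D(u^2)$. Define
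$$z(t,x)=\int_0^\infty e^{-s}u(t,x-ks)\,ds.$$
This averaging inverts $D$, so
$$u=Dz,\qquad z_t=z_{xx}+cz_x+z-(Dz)^2. \tag{2.1}$$
The functions $Z=e^{rx}z$ and $N=e^{rx}u^2$ satisfy
$$Z_t=Z_{xx}+2\sigma Z_x-N,\qquad 0\le Z,N\le e^{rx}. \tag{2.2}$$

### The initial datum

Fix $k_0\in(1/\lambda,1)$ and set
$$\bar k=\max(k,k_0),\qquad A=\frac1{\bar k}\int e^{x/\bar k}u_0\,dx,\qquad \mu=r-\frac1{\bar k},\qquad \kappa=\sigma+\mu.$$
Thus $\mu=0$ for $k\ge1$, while $\sigma=0$ and $\mu<0$ for $k<1$. For some $\varepsilon_0>0$,
$$Z(0,x)=Ae^{\mu x}\mathbf 1_{x>0}+R(x),\qquad |R(x)|\le Ce^{-\varepsilon_0|x|}. \tag{2.3}$$
For $x<0$ this follows from (2.2). For $x>0$ and $k\ge k_0$ it follows from
$$z(0,x)=\frac1k\int_{-\infty}^xe^{(\xi-x)/k}u_0(\xi)\,d\xi=Ae^{-x/k}+O(e^{-\lambda x}). \tag{2.4}$$
For $k\le k_0$, the number $\mu$ is a fixed negative constant, and $z(0,x)\le Ce^{-\lambda'x}$ for any fixed $\lambda'\in(1,1/k_0)$.

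### The wave

The wave depends continuously on $\beta$, since it is the unstable manifold of a saddle. For $\beta\le2$, the origin of its phase plane is a sink whose linearization is independent of $\beta$ and has the double eigenvalue $-1$. Hence $\phi(y)\le Ce^{-3y/4}$, locally uniformly in $\beta$. For $\beta\ge2$ this bound is explicit. Therefore
$$I=\int e^{ry}\phi^2\,dy$$
is positive and continuous in $\beta$.

Let $\Phi(y)=\int_0^\infty e^{-s}\phi(y-ks)\,ds$. This is a decreasing steady solution of (2.1), and $D\Phi=\phi$. Put
$$S(x)=\frac{1-e^{-2\sigma x}}{2\sigma},\qquad\text{with } S(x)=x\text{ if }\sigma=0.$$
Integrating the steady form of (2.2) gives
$$e^{ry}\Phi(y)=\int_{-\infty}^yS(y-\xi)\,e^{r\xi}\phi^2(\xi)\,d\xi. \tag{2.5}$$
The function $S$ is increasing and concave, with $S(0)=0$. So $|S(y-\xi)/S(y)-1|\le|\xi|/y$ for $y>0$ and $\xi\le y$. It follows that
$$-r\Phi<\Phi'<0,\qquad e^{ry}\Phi(y)=I\,S(y)\big(1+O(1/y)\big)\quad(y\ge1). \tag{2.6}$$

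### The linear problem

Let $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and
$$\begin{aligned}G(t,x,\xi)&=g_t(x-\xi+2\sigma t)-e^{-2\sigma x}g_t(-x-\xi+2\sigma t)\\&=(\pi t)^{-1/2}e^{-\sigma^2t-\sigma(x-\xi)-(x^2+\xi^2)/4t}\sinh\frac{x\xi}{2t}.\end{aligned}\tag{2.7}$$
For $x,\xi>0$ this is the Dirichlet heat kernel of $\partial_x^2+2\sigma\partial_x$. Define
$$H(t,x)=\int_0^\infty G(t,x,\xi)e^{\mu\xi}\,d\xi,\qquad a(t)=H_x(t,0).$$
By (2.7),
$$a(t)=a_\kappa(t):=t^{-1/2}e^{-\kappa_+^2t}F(\kappa\sqrt t).$$
Thus $t\dot a/a=f(\kappa\sqrt t)$, where $f(s)=-\frac12+\frac s2\frac d{ds}\log\big(e^{-s_+^2}F(s)\big)$.

As $s\to-\infty$, Watson's lemma gives $f=-\frac32+O(s^{-2})$ and $f'=O(|s|^{-3})$. As $s\to+\infty$, the identity $F(s)=2se^{s^2}+F(-s)$ shows that $f$ and $f'$ decay exponentially. These facts and the asymptotics of $F$ give
$$a(t)\asymp\sigma+\frac1{\sqrt t\,(1+\mu^2t)},\qquad |\dot a|\le\frac{Ca}t. \tag{2.8}$$

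The sine transform gives
$$H=2\sigma S(x)+\frac2\pi e^{-\sigma x}\int_0^\infty\frac{p\sin px}{p^2+\kappa^2}e^{-(p^2+\sigma^2)t}dp,\qquad a=2\sigma+\frac2\pi\int_0^\infty\frac{p^2e^{-(p^2+\sigma^2)t}}{p^2+\kappa^2}dp.$$
Since $0\le1-\frac{\sin px}{px}\frac{\sigma x}{\sinh\sigma x}\le\frac16(p^2+\sigma^2)x^2$, we obtain
$$0\le a(t)S(x)-H(t,x)\le\tfrac16x^2|\dot a(t)|S(x),\qquad x\ge0. \tag{2.9}$$
For $k<1$, the same formula for $a$ gives
$$\frac1{2\sqrt\pi\,t^{3/2}}=\mu^2a-\dot a=a(t)\big(\mu^2+O(1/t)\big). \tag{2.10}$$

### A priori bounds

**Lemma 3.** For $t\ge1$ we have $u(t,x)\le Cz(t+1,x)$. For $t\ge0$ we have $u\le Ce^{-rx}$ and $N\le Ce^{-r|x|}$. For $t\ge2$,
$$Z(t,x)=\tilde O\big(a(t)(1+|x|)\big),\qquad \int|x|N(t,x)\,dx=\tilde O(a(t)). \tag{2.11}$$

*Proof.* The function $u$ is a positive solution of a linear parabolic equation with bounded coefficients. Harnack's inequality gives
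$$u(t,x)\le C\inf_{|x'-x|\le|k|}u(t+1,x')\le Cz(t+1,x).$$
By (2.2) and (2.3), $Z\le C$. Hence $u\le Ce^{-rx}$ for $t\ge1$. For $t\le1$, compare $u$ with $Ce^{Ct-rx}$. The pointwise bound on $N$ follows.

Fix $t\ge2$ and let $\ell=(2/r)\log t$. At all times, $Z\le t^{-2}\le Ca(t)$ on $x\le-\ell$. Comparison on $x>-\ell$ gives
$$Z(t,x)\le t^{-2}+\int_{-\ell}^\infty G(t,x+\ell,\xi+\ell)Z(0,\xi)\,d\xi.$$
If $k\ge1$, the integral is at most $CH(t,x+\ell)\le Ca(t)(x+\ell)$. If $k<1$, use the two bounds $\int_0^\infty G\,d\xi\le Cxt^{-1/2}$ and $G\le Cx\xi t^{-3/2}$. With (2.3), they bound the integral by
$$C(x+\ell)\min\big(t^{-1/2},\ \ell\mu^{-2}t^{-3/2}\big)\le C\ell(x+\ell)a(t).$$
This proves the first part of (2.11).

Put $x_1=r^{-1}\log a(t)=O(\log t)$. For $x\le x_1$ use $u\le1$, and for $x\ge x_1$ use $u(t,x)\le Cz(t+1,x)$. This gives
$$N=\tilde O\big(a(t)(1+|x|)^2e^{-r|x-x_1|}\big).$$
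Integration gives the second part. ∎

Write Duhamel's formula for (2.2) at $x$, and subtract $e^{-2\sigma x}$ times the same formula at $-x$. The result is
$$\begin{aligned}Z(t,x)={}&e^{-2\sigma x}Z(t,-x)+AH(t,x)+\int_{\mathbb R}G(t,x,\xi)R(\xi)\,d\xi\\&-\int_0^t\!\!\int_{\mathbb R}G(t-s,x,\xi)N(s,\xi)\,d\xi\,ds.\end{aligned}\tag{2.12}$$
Suppose $x\ge t^\gamma$ for some $\gamma>0$. Then the first term is negligible by (2.2). The contributions of $|\xi|>x/2$ to the two displayed integrals are also negligible, because $\int|G|\,d\xi\le2$ and $R,N$ decay exponentially.

## 3. The solution ahead of the front

**Proposition 4.** There is a continuous function $\Lambda(\beta)>0$, equal to $A$ for $\beta\ge2$, such that
$$Z(t,x)=a(t)S(x)\big(\Lambda+\tilde O(t^{-1/3})\big)\qquad\text{for }\tfrac12t^{1/3}\le x\le2t^{1/3}. \tag{3.1}$$

*Proof.* By (2.8) and (2.9), $H=aS(1+O(t^{-1/3}))$. For $|\xi|\le x/2$, formula (2.7) and the bound $xe^{-\sigma x/2}\le CS(x)$ give
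$$|G(\tau,x,\xi)|\le C|\xi|\,S(x)\,\tau^{-1}g_\tau(x/2). \tag{3.2}$$
We have $\int_0^\infty\tau^{-1}g_\tau(x/2)\,d\tau=2/x$. So by (2.11), the times $s\in[t/2,t]$ contribute $\tilde O(a(t)S(x)/x)$ to (2.12). It remains to treat $R$ and the times $s\le t/2$.

*Case $k\ge1$.* Here $\int_2^ta\le Cta(t)$ and $a(t)\ge t^{-1/2}/C$. By (3.2), the remaining terms are $\tilde O(t^{-1/2}a(t)S(x))$. This gives (3.1) with $\Lambda=A$.

*Case $k<1$.* Now $S(x)=x$. For $s\le t/2$ and $|\xi|\le x/2$,
$$G(t-s,x,\xi)=\frac{x\xi}{2\sqrt\pi\,t^{3/2}}\Big(1+O\Big(\frac{s+x^2}t\Big)\Big).$$
Since $a(s)\le C(t/s)^{3/2}a(t)$, the remaining terms equal
$$\frac{x\,Y(t)}{2\sqrt\pi\,t^{3/2}}+\tilde O\big(xa(t)t^{-1/3}\big),\qquad Y(t)=\int\xi R\,d\xi-\int_0^{t/2}\!\!\int\xi N\,d\xi\,ds.$$
The bounds $a(s)\le Cs^{-1/2}$ and $\mu^2a(s)\le Cs^{-3/2}$ give, respectively,
$$Y(t)=\tilde O(t^{1/2}),\qquad \mu^2\big(Y(\infty)-Y(t)\big)=\tilde O(t^{-1/2}).$$
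Now (2.10) yields (3.1) with
$$\Lambda=A+\mu^2Y(\infty)=\mu^2\lim_{t\to\infty}\int\xi Z(t,\xi)\,d\xi. \tag{3.3}$$
The last equality follows from (2.2) and (2.3).

*Continuity.* For fixed $t$, the ratio $Z(t,t^{1/3})/(a(t)S(t^{1/3}))$ is continuous in $\beta$. It converges locally uniformly to $\Lambda$, so $\Lambda$ is continuous.

*Positivity.* Only the case of a fixed $k<1$ needs proof. By Lemma 3, $N(t,x)\le C_1e^{-x}Z(t+1,x)$ for $t\ge1$. Let $w(x)=2K_0(2\sqrt{C_1}e^{-x/2})$, where $K_0$ is the modified Bessel function. Then $w>0$ and $w''=C_1e^{-x}w$. Both $w''$ and $w-x_+$ are bounded.

With $j(t)=\int w''Z\,dx$, equation (2.2) gives
$$\frac d{dt}\int wZ\,dx\ge j(t)-j(t+1).$$
So the positive quantity $\int wZ\,dx+\int_t^{t+1}j(s)\,ds$ is nondecreasing for $t\ge1$.

Next, $\int Z\,dx\to0$. On $|x|\le t^{2/3}$ this follows from (2.11), and elsewhere from $Z\le g_t*Z(0,\cdot)$. Also $\int_{x<0}|x|Z\,dx\to0$ by dominated convergence. The nondecreasing quantity therefore has the same limit as $\int xZ\,dx$. By (3.3), $\Lambda>0$. ∎

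## 4. A comparison lemma and the proof of Theorem 1

Let $\delta(t)$ satisfy $|\dot\delta|\le C/t$. The function $\tilde z(t,y)=z(t,y+\delta(t))$ solves $\mathcal P[\tilde z]=0$, where
$$\mathcal P[v]=v_t-v_{yy}-(c+\dot\delta)v_y-v+(Dv)^2.$$

**Lemma 5.** Let $0<\gamma<1/2$ and $n>0$. Suppose that a smooth function $v$ satisfies, for large $t$:

1. $|v-\Phi|+|v_y-\Phi'|\le Ct^{-2\gamma}\Phi$ for $y\le t^\gamma$;
2. $|\mathcal P[v]|\le Ct^{-n-2\gamma}\Phi$ for $y\le t^\gamma$;
3. $|\tilde z-v|\le Ct^{-n}\Phi$ at $y=t^\gamma$.

Then, for large $t$,
$$|\tilde z-v|+|\partial_y(\tilde z-v)|\le C't^{-n}\Phi\qquad\text{on }y\le t^\gamma/2.$$

*Proof.* For $\rho>0$ and $q=\rho_y/\rho$, direct calculation gives
$$\frac{\mathcal P[\rho v]}{\rho v}=\frac{\mathcal P[v]}v+\frac{\rho_t-\rho_{yy}}\rho-\Big(c+\dot\delta+\frac{2v_y}v\Big)q+(\rho-1)\frac{(Dv+kvq)^2}v+2kqDv+k^2vq^2.$$
Take
$$b=Bt^{-n}\big(2-y_+^2t^{-2\gamma}\big),\qquad \rho=(1+b)^{\pm1},\qquad \vartheta=\frac b{1+b}.$$
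For every $B>0$, on $y\le t^\gamma$,
$$0\le\mp q\le2\vartheta y_+t^{-2\gamma},\qquad \pm(\rho-1)\ge\vartheta,$$
$$\pm\frac{\rho_t-\rho_{yy}}\rho\ge\frac{b_t-b_{yy}}{1+b}\ge\vartheta\Big(t^{-2\gamma}\mathbf 1_{y>0}-\frac nt\Big).$$
By hypothesis 1, (2.6) and $c\ge2r$, we have $c+\dot\delta+2v_y/v\ge-Ct^{-2\gamma}$ and $|Dv|\le C\Phi$. Hence
$$\pm\frac{\mathcal P[\rho v]}{\rho v}\ge\vartheta\Big[t^{-2\gamma}\big(\mathbf 1_{y>0}-Cy_+\Phi\big)+\frac{(Dv+kvq)^2}v-\frac nt-Ct^{-3\gamma}\Big]-Ct^{-n-2\gamma},$$
with $C$ independent of $B$.

Choose $y_1>0$ so that $Cy\Phi\le1/4$ for $y\ge y_1$. For $y\le y_1$ and large $t$, we have $Dv+kvq=\phi+o(1)\ge\phi(y_1)/2$. So the bracket is at least $t^{-2\gamma}/2$ everywhere once $t\ge t_1$, with $t_1$ independent of $B$.

Also $\vartheta\ge\frac12\min(1,Bt^{-n})$. Thus, for $t_1$ and $B$ large, $(1+b)v$ is a supersolution and $v/(1+b)$ is a subsolution. Both are $C^{1,1}$ in $y$, which suffices for comparison. By hypothesis 3 they enclose $\tilde z$ at $y=t^\gamma$.

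By (H) and the boundedness of the drift, $u(t_1,\cdot)$ is bounded below by a positive constant on each left half-line. The same is then true of $z(t_1,\cdot)$, and $z\le1$. Increasing $B$, we make the barriers enclose $\tilde z$ at time $t_1$. The comparison principle gives $|\tilde z-v|\le bv\le Ct^{-n}\Phi$ for $t\ge t_1$ and $y\le t^\gamma$.

Finally, $\tilde z-v$ solves a linear parabolic equation with bounded coefficients and source $-\mathcal P[v]$. Interior gradient estimates and $|\Phi'|\le r\Phi$ give the derivative bound. ∎

**Proof of Theorem 1.** Take $\delta(t)=r^{-1}\log(\Lambda a(t)/I)$. By (2.8), $|\dot\delta|\le C/t$ and $\delta=O(\log t)$. By (3.1) and (2.6),
$$\tilde z=\Phi\,\big(1+\tilde O(t^{-1/3})\big)\quad\text{at }y=t^{1/3}.$$
Moreover $\mathcal P[\Phi]=-\dot\delta\Phi'=O(\Phi/t)$. Lemma 5, with $v=\Phi$, $\gamma=1/3$ and $n=1/4$, gives
$$|\tilde z-\Phi|+|\partial_y(\tilde z-\Phi)|\le Ct^{-1/4}\Phi\qquad\text{for }y\le t^{1/3}/2. \tag{4.1}$$
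Since $u=Dz$, we get $|u(t,y+\delta)-\phi(y)|\le Ct^{-1/4}$ there. For larger $y$, both terms are negligible.

*The formula for $X_\beta$.* Since $c=2+r(k-1)_+^2$, we have $X_\beta=ct+r\log a_{k-1}+x_\infty$. Put $\Delta=r^{-1}\log a_\kappa-r\log a_{k-1}$. It vanishes for $k=1$. For $k\ne1$,
$$t\dot\Delta=(r^{-1}-r)f(\kappa\sqrt t)+r\big[f(\kappa\sqrt t)-f((k-1)\sqrt t)\big].$$
Here $r^{-1}-r=2\kappa_+$, $\kappa/(k-1)\asymp1$, and $\kappa=k-1+O((k-1)^2)$. We also know that $|f'(s)|\le Cs^{-2}$ for $s\ne0$, and $|f(s)|\le C/s$ for $s>0$. Hence $|\dot\Delta|\le Ct^{-3/2}$.

So $\Delta(t)=\Delta(\infty)+O(t^{-1/2})$ uniformly, and $\Delta(\infty)$ is continuous in $\beta$. This proves (1.2) with
$$x_\infty=r^{-1}\log(\Lambda/I)+\Delta(\infty).$$
At $k=1$ we have $I=1$ and $\Lambda=\int e^xu_0$, which gives $x_\infty(2)$.

*The pushed case.* Fix $k>1$. Then $a\to2\sigma=k-1/k$, and a beta integral gives $I=\pi(1-k^{-2})/(k\sin(\pi/k^2))$. Hence $\delta(t)\to x_*$.

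Translate so that $x_*=0$, that is, $A=I/2\sigma$. Apply (2.4) to both $u_0$ and $\phi$. By (2.6) the leading terms agree, so $z-\Phi=O(e^{-x})$ initially. This difference solves $w_t=\mathcal Mw$, where
$$\mathcal Mw=w_{xx}+cw_x+w-(u+\phi)Dw.$$
It therefore remains $O(e^{-x})$ at each finite time.

We have $\mathcal M\Phi=-u\phi$ and $\mathcal Me^{-x}=\big(2-c+(k-1)(u+\phi)\big)e^{-x}$. For $W=\Phi^{1-\varepsilon}e^{-\varepsilon x}$, convexity of the square gives
$$\frac{\mathcal MW}W\le-(1-\varepsilon)\frac{u\phi}\Phi+\varepsilon\big(2-c+(k-1)(u+\phi)\big).$$
Since $c>2$ and $u\to\phi$ uniformly, the right side is at most some $-\omega\in(-\frac12,0)$ for small $\varepsilon$ and large $t$. Also $\mathcal M1\le-\frac12$ on a left half-line $x\le x_0$.

Thus $Ce^{-\omega t}\min(W,W(x_0))$ is a supersolution for large $t$, and it dominates $|z-\Phi|$ if $C$ is large. Gradient estimates give the same rate for $u-\phi$. ∎

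## 5. Existence of a complete expansion

Fix $\beta\le2$, so that $r=1$, $c=2$ and $\sigma=0$. By (2.10), $a(t)=\text{const}\cdot t^{-\nu}(1+O(1/t))$ if $k<1$. If $k=1$, then $a=(\pi t)^{-1/2}$.

In this section and the next, translate the wave so that $\int ye^y\phi^2\,dy=0$. Then (2.5) gives $e^y\Phi=Iy+O(e^{-y/2})$ at $+\infty$, where $I$ is computed for the translated wave. Translate $u_0$ so that the shift in (4.1) is $-\nu\log t+O(1/t)$. From now on,
$$L=\log t,\qquad \delta=-\nu L,\qquad e^y\tilde z(t,y)=t^\nu Z(t,y-\nu L).$$

### 5.1. Inner profiles

Let $\mathcal E$ be the space of smooth functions $f$ with the following two properties:

- $f$ and all its derivatives are bounded on $\mathbb R$;
- for some polynomial $\Pi f$, the function $e^yf-\Pi f$ and all its derivatives are $O(e^{-y/2})$ as $y\to+\infty$.

This space contains $\Phi$ and is closed under differentiation and products. We have $\Pi(fg)=0$, $\Pi\Phi=Iy$ and $\Pi\Phi'=I(1-y)$. Put
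$$\mathcal Lf=f''+2f'+f-2\phi Df.$$

**Lemma 6.** The map $\mathcal L:\mathcal E\to\mathcal E$ is onto, and its kernel is $\mathbb R\Phi'$.

*Proof.* At $-\infty$, $\mathcal L$ tends to $\partial^2+(2-2k)\partial-1$, whose characteristic roots have opposite signs. So the equation has an exponential dichotomy on $(-\infty,0]$. For $g\in\mathcal E$, the equation $\mathcal Lf=g$ therefore has a solution bounded there. The bounded homogeneous solutions form a line, spanned by $\Phi'$.

Extend $f$ to $\mathbb R$ as a solution. Then $w=e^yf$ satisfies
$$w''=e^yg+2\phi\big((1-k)w+kw'\big).$$
Since $\int_0^\infty(1+y)\phi\,dy<\infty$, Gronwall's inequality shows that $w$ and $w'$ grow at most polynomially. Hence $w''=\Pi g+O(e^{-y/2})$. Integrating twice, and using the equation for higher derivatives, gives $f\in\mathcal E$. ∎

Consider
$$v_J=\sum_{j=0}^Jt^{-j/2}z_j(y,L),\qquad z_0=\Phi,$$
where each $z_j$ is a polynomial in $L$ with coefficients in $\mathcal E$. Set $z_j=0$ for $j<0$. Call $v_J$ *admissible* if, for $1\le j\le J$,
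$$\mathcal Lz_j=\Big(\partial_L+\nu\partial_y-\frac{j-2}2\Big)z_{j-2}+\sum_{i=1}^{j-1}Dz_i\,Dz_{j-i}. \tag{5.1}$$
This says that the terms of order $t^{-j/2}$, $j\le J$, cancel in $\mathcal P[v_J]$. The polynomials $P_j=\Pi z_j$ then satisfy
$$\partial_y^2P_j=\Big(\partial_L+\nu\partial_y-\nu-\frac{j-2}2\Big)P_{j-2}. \tag{5.2}$$
Hence $\deg_yP_j\le j+1$. Since $\Phi\asymp(1+y_+)e^{-y_+}$, we obtain
$$|z_j|+|\partial_yz_j|=\tilde O\big((1+y_+)^j\Phi\big),\qquad \mathcal P[v_J]=\tilde O\big(t^{-(J+1)/2}(1+y_+)^J\Phi\big). \tag{5.3}$$

For $n>0$ with $2n\notin\mathbb Z$, consider the following statement.

> $\mathbf A(n)$: There are $\gamma>0$ and an admissible $v_J$, with $J=\lfloor2n\rfloor$, such that $|\tilde z-v_J|+|\partial_y(\tilde z-v_J)|\le Ct^{-n}\Phi$ for $y\le t^\gamma$ and large $t$.

By (4.1), $\mathbf A(1/4)$ holds. By (5.3), $\mathbf A(n)$ implies $\mathbf A(n')$ for smaller $n'$, after shrinking $\gamma$. We will prove $\mathbf A(n)$ for all $n$.

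### 5.2. Outer profiles

Let $h(t,x)=-2\partial_xg_t(x)$, extended by zero to $t\le0$. For $x>0$ it is smooth in $t$.

Let $\chi^\alpha(s)=s_+^\alpha/\Gamma(\alpha+1)$. This extends to an entire family of distributions supported in $[0,\infty)$, with $(\chi^\alpha)'=\chi^{\alpha-1}$. For integers $l\ge0$, $\chi^{-1-l}$ is the $l$-th derivative of the Dirac mass [11, §3.2].

Put $E_\alpha=h*\chi^\alpha$, with convolution in time. Its Laplace transform is $p^{-\alpha-1}e^{-x\sqrt p}$, so Hankel's formula gives
$$E_\alpha(t,x)=t^\alpha e_\alpha(x/\sqrt t),\qquad e_\alpha(\eta)=\sum_{l\ge0}\frac{(-\eta)^l}{l!\,\Gamma(\alpha+1-l/2)}. \tag{5.4}$$
The function $E_\alpha$ solves the heat equation, and $e_\alpha(\eta)$ is entire in $(\alpha,\eta)$. Writing $E_\alpha=(\partial_t^ih)*\chi^{\alpha+i}$ with $i$ large shows that $e_\alpha$ and all its derivatives in $\alpha,\eta$ are $O(e^{-\eta^2/5})$ as $\eta\to+\infty$.

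Let $\mathcal C$ be the span of the constant $1$ and the functions $\partial_\alpha^lE_\alpha$, with $l\ge0$ and $\alpha\in\{0,-\frac12,-1,\dots\}$. It is closed under $\partial_t$. It contains $h=E_{-1}$ and $\operatorname{erf}(x/2\sqrt t)=1-E_0$.

**Lemma 7.** Let $p>0$ with $p\notin\mathbb Z$. Let $M$ be a bounded function on $[0,\infty)$. Suppose that for large $s$ it is a finite combination of terms $s^{-j/2}\log^ls$, $j\ge1$, plus $\tilde O(s^{-p})$. Then there is $W\in\mathcal C$ such that, for each $i\ge0$,
$$\partial_t^i(h*M-W)=\tilde O(t^{-p})\qquad\text{uniformly in }x\ge1.$$

*Proof.* On $s>0$, each $s^\alpha\log^ls$ is a combination of $\alpha$-derivatives of $\chi^\alpha$. Subtracting such combinations from $M$ leaves a distribution $T$, supported in $[0,\infty)$, which for $s\ge2$ is a function of size $\tilde O(s^{-p})$.

Let $d=\lfloor p\rfloor$. The moments $\langle T,s^l\rangle$ with $l<d$ are finite. We make them zero by also subtracting multiples of $\chi^{-1-l}$. It remains to bound $\tilde h*T$, where $\tilde h=\partial_t^ih$.

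For $x\ge1$ we have $\int|\tilde h|\,d\tau\le C$, and $|\partial_\tau^l\tilde h|\le C_l\tau^{-1-l}$ for $\tau\ge1$. Let $\zeta$ be a smooth cutoff equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. The pairing of $T$ with $(1-\zeta(s/t))\tilde h(t-s,x)$ is $\tilde O(t^{-p})$.

From $\zeta(s/t)\tilde h(t-s,x)$ we may subtract its Taylor polynomial of degree $d-1$ at $s=0$ (nothing if $d=0$). The difference is:

- $O(t^{-1-d})$ in every $C^l([-1,3])$;
- $O(t^{-1-d}s^d)$ for $2\le s\le t$;
- $O(t^{-d}s^{d-1})$ for $s\ge t$.

Since $d<p<d+1$, its pairing with $T$ is $\tilde O(t^{-p})$. ∎

For $W\in\mathcal C$ put $V(t,y)=t^\nu W(t,y-\nu L)$. Then
$$V_t=V_{yy}+\frac\nu t(V-V_y). \tag{5.5}$$
The function $W$ is a finite sum of terms $t^{-j/2}L^lf(x/\sqrt t)$, with $j\ge0$ and $f$ entire. Expand each $f$ in its power series. This gives polynomials $Q_j(y,L)$, $j\ge-3$, with $\deg_yQ_j\le j+3$, such that for every $J\ge0$,
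$$V=\sum_{j\le J}t^{-j/2}Q_j(y,L)+\tilde O\big(t^{-(J+1)/2}y^{J+4}\big),\qquad1\le y\le\sqrt t. \tag{5.6}$$
The series may be differentiated termwise. By (5.5), the $Q_j$ satisfy the recursion (5.2).

**Lemma 8.** Assume $\mathbf A(n)$ and let $0<\gamma<1/2$. There is $W\in\mathcal C$ such that $Q_j=P_j$ for all $j<2n$, and
$$e^y\tilde z=V+\tilde O(t^{-n})\quad\text{at }y=t^\gamma.$$

The exponent $\gamma$ here need not be the one in $\mathbf A(n)$. The gain is that the error has no factor $e^y\Phi\asymp y$.

*Proof.* Put $p=\nu+n$, which is not an integer, and
$$M_i(s)=\frac1{(2i+1)!}\int\xi^{2i+1}N(s,\xi)\,d\xi.$$
We have $N=s^{-\nu}e^y(D\tilde z)^2$, with $y=\xi+\nu\log s$. Use $\mathbf A(n)$ where it applies, and $N\le Ce^{-|\xi|}$ further to the right. Since $e^y\Phi^2$ decays exponentially at both ends, each $M_i$ satisfies the hypothesis of Lemma 7.

Let $\gamma_1\in(0,\gamma)$ be small, and let $x\ge t^{\gamma_1}$. For $|\xi|\le x/2$, Taylor's formula and $h_{xx}=h_\tau$ give
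$$G(\tau,x,\xi)=\sum_{i<d}\frac{\xi^{2i+1}}{(2i+1)!}\partial_\tau^ih(\tau,x)+O\big(|\xi|^{2d+1}\tau^{-d-1}e^{-x^2/32\tau}\big).$$
Both the supremum and the integral of the remainder over $\tau>0$ are $O(|\xi|^{2d+1}x^{-2d})$. Choose $d$ with $2d\gamma_1>p$, and insert this expansion in (2.12).

If $k=1$, then $H=\operatorname{erf}(x/2\sqrt t)\in\mathcal C$. If $k<1$, the whole datum $Z(0,\cdot)$ decays exponentially and is treated like $R$. In both cases
$$Z=W_0-\sum_{i<d}\partial_t^i(h*M_i)+O(t^{-p}),\qquad W_0\in\mathcal C.$$
Lemma 7 gives $W\in\mathcal C$ with $Z=W+\tilde O(t^{-p})$ for $x\ge t^{\gamma_1}$. Thus $e^y\tilde z=V+\tilde O(t^{-n})$ in this region, which includes $y=t^\gamma$.

Let $J=\lfloor2n\rfloor$ and take $y=t^{2\gamma_1}$. For small $\gamma_1$, $\mathbf A(n)$ applies there. Comparing it with (5.6) gives
$$\sum_{j\le J}t^{-j/2}(Q_j-P_j)(y,L)=\tilde O(t^{-n}y^{J+4})=o(t^{-J/2}).$$
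A nonzero polynomial in $t^{2\gamma_1}$ and $\log t$ is eventually bounded away from zero. For small $\gamma_1$, the first nonzero term on the left would dominate all later terms, which is impossible. So $Q_j=P_j$ for $j\le J$. The required smallness of $\gamma_1$ depends only on $n$ and on the exponent in $\mathbf A(n)$, so it can be fixed before $W$. ∎

### 5.3. The iteration

**Proposition 9.** $\mathbf A(n)$ holds for every $n>0$ with $2n\notin\mathbb Z$.

*Proof.* Suppose that the supremum $n_*\ge1/4$ of the valid exponents is finite. Let $J=\lfloor2n_*\rfloor$, and choose $\gamma>0$ with
$$n_*+(J+6)\gamma<(J+1)/2. \tag{5.7}$$
In particular $\gamma<1/12$. Choose $n\in(n_*-\gamma/4,n_*)$ such that $[2n,2n_*)$ contains no integer. Then $\mathbf A(n)$ holds. Lemma 8, (5.6) and (5.7) give
$$e^y\tilde z=\sum_{j\le J}t^{-j/2}Q_j+\tilde O(t^{-n})\quad\text{at }y=t^\gamma.$$

If $2n_*>J$, then $\mathbf A(n)$ already provides $v_J$, and $P_j=Q_j$ for all $j\le J$.

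If $2n_*=J$, it provides $v_{J-1}$. Solve (5.1) for $z_J$ by Lemma 6. By (5.2), $P_J-Q_J$ is affine in $y$. Since $\Pi\Phi'=I(1-y)$, we can add to $z_J$ a polynomial in $L$ times $\Phi'$ so that $P_J-Q_J$ is independent of $y$. Then $t^{-J/2}(P_J-Q_J)=O(t^{-n})$.

In both cases,
$$\tilde z-v_J=\tilde O(t^{-n-\gamma}\Phi)\quad\text{at }y=t^\gamma.$$
Put $n'=n_*+\gamma/2$, so that $n'<n+\gamma$ and $J<2n'<J+1$. The last display is hypothesis 3 of Lemma 5 with exponent $n'$. Hypotheses 1 and 2 follow from (5.3) and (5.7). Lemma 5 gives $\mathbf A(n')$, contradicting the definition of $n_*$. ∎

Asymptotic expansions at fixed $y$ are unique, so the $z_j$ do not depend on $n$. Beyond $y=t^\gamma$, both $u$ and $Dv_J$ are negligible. Hence, for every $J$ and every $\varepsilon>0$,
$$\sup_{y\in\mathbb R}|u(t,y-\nu L)-Dv_J(t,y)|=O\big(t^{-(J+1)/2+\varepsilon}\big). \tag{5.8}$$

## 6. The coefficients: proof of Theorem 2

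### 6.1. Powers of the logarithm

Take $V$ from Lemma 8, with $n$ as large as needed. Put $y=\eta\sqrt t$ and expand in the shift $\nu L/\sqrt t$. This rearranges $V$ as
$$V\sim I\sum_it^{(1-i)/2}V_i(\eta,L),$$
where each $V_i$ is a polynomial in $L$. For $i\ge1$, its coefficients and their derivatives are $O(e^{-\eta^2/5})$ at $+\infty$. Indeed, the constant in $\mathcal C$ contributes only at the index $1-2\nu\le0$.

Let $\mathcal A=\partial_\eta^2+\frac\eta2\partial_\eta$. Equation (5.5) gives
$$\Big(\mathcal A+\nu+\frac{i-1}2-\partial_L\Big)V_i=\nu\,\partial_\eta V_{i-1}. \tag{6.1}$$
Comparing the terms of degree $0$ and $1$ in $y$ with (5.6) gives, for $i<2n$,
$$IV_i(0,L)=P_{i-1}(0,L),\qquad I\,\partial_\eta V_i(0,L)=\partial_yP_i(0,L). \tag{6.2}$$
By uniqueness for ODEs, $V_i=0$ for $i<0$. Likewise $V_0$ is independent of $L$, with $V_0(0)=0$ and $V_0'(0)=1$.

On $L^2(\mathbb R_+,e^{\eta^2/4}d\eta)$ with the Dirichlet condition, the Hermite operator $-\mathcal A$ is self-adjoint. Its eigenvalues are $1,2,\dots$; they are simple, with eigenfunctions $e_{-1},e_{-2},\dots$. For $i\ge1$, the number $\nu+(i-1)/2$ is an eigenvalue exactly when $i$ is even.

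We claim that
$$\deg_LV_i\le\lfloor i/2\rfloor,\qquad\deg_Lz_i\le\lfloor i/2\rfloor. \tag{6.3}$$
This holds for $i=0$. Assume it for indices below $i$. Then the right side of (6.1) and the value $V_i(0,L)$ have degree at most $d=\lfloor(i-1)/2\rfloor$. Write $V_i=\sum_{l\le d'}f_lL^l$ with $f_{d'}\ne0$.

- If $d'>d$, then $f_{d'}$ is a Dirichlet eigenfunction, so $i$ is even.
- If $d'>d+1$, then also $(\mathcal A+\nu+\frac{i-1}2)f_{d'-1}=d'f_{d'}$ and $f_{d'-1}(0)=0$. Pairing with $f_{d'}$ gives a contradiction.

This proves the bound for $V_i$.

The right side of (5.1) at index $i$ has degree at most $\lfloor i/2\rfloor$. So any higher coefficient of $z_i$ is a multiple of $\Phi'$. Since $\Pi\Phi'$ has nonzero slope, the second identity in (6.2) forces this multiple to vanish. This proves (6.3).

### 6.2. Position and shape

Put $s_1=t^{-1/2}$ and $s_2=L/t$. By (6.3), $v_J$ is a polynomial in $(s_1,s_2)$, and $\hat z=\sum_jt^{-j/2}z_j$ is a formal power series in these variables.

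Let $\phi(y_0)=1/2$. By the implicit function theorem, $Dv_J=1/2$ has a root near $y_0$ that is smooth in $(s_1,s_2)$. By (5.8), it differs from the root of $u(t,y-\nu L)=1/2$ by $O(t^{-(J+1)/2+\varepsilon})$. Taylor's formula now gives (1.3). The value of $c_{00}$ follows from Theorem 1.

Let $\theta=\sum_{(i,l)\ne(0,0)}c_{il}s_1^is_2^l$, and define the formal series
$$\zeta(y)=\hat z(y+\theta)=\sum\zeta_{il}(y)\,s_1^is_2^l,\qquad\zeta_{00}=\Phi.$$
All coefficients have bounded derivatives. So (5.8) and Taylor's formula show that $D\zeta(y_0+\cdot)$ is a uniform asymptotic expansion of the solution centered at $m(t)$. It satisfies
$$\partial_t\zeta+(\nu s_1^2-\partial_t\theta)\zeta_y=\zeta_{yy}+2\zeta_y+\zeta-(D\zeta)^2,\qquad D\zeta(y_0)=\tfrac12, \tag{6.4}$$
where
$$\partial_t=s_1^2\big(-\tfrac12s_1\partial_{s_1}+(s_1^2-s_2)\partial_{s_2}\big).$$

For $(i,l)\ne(0,0)$, (6.4) expresses $\mathcal L\zeta_{il}$ through coefficients of lower total degree, and requires $D\zeta_{il}(y_0)=0$. By Lemma 6 and $\phi'(y_0)\ne0$, this determines $\zeta_{il}$.

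The left side of (6.4) is divisible by $s_1^2$. Induction on the total degree therefore gives $\zeta\equiv\Phi\pmod{s_1^2}$, which proves (1.4). The coefficient of $s_1^2$ gives $\mathcal L\zeta_{20}=\nu\Phi'$. Applying $D$ yields (1.5).

### 6.3. Universality

From $\hat z\equiv\Phi(y-\theta)\pmod{s_1^2}$ we obtain
$$\sum_jt^{-j/2}P_j\equiv Ie^\theta(y-\theta)\pmod{s_1^2}. \tag{6.5}$$
The surviving monomials are $t^{-j/2}L^{\lfloor j/2\rfloor}$. At index $j$, call the coefficient of $L^{\lfloor j/2\rfloor}$ the *top* coefficient. Let $\theta_j$ be the top coefficients of $\theta$.

The top coefficient of $V_i$ is determined by those of $V_{i-1}$ and $P_{i-1}(0,\cdot)/I$. To see this, take the coefficient of $L^d$ in (6.1), with $d=\lfloor(i-1)/2\rfloor$. For odd $i$, it is a uniquely solvable boundary value problem for $f_d$. For even $i$, the top coefficient $f_{d+1}$ is a multiple of the eigenfunction, and pairing with that eigenfunction determines the multiple.

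By (6.5), the top coefficient of $P_{i-1}(0,\cdot)/I$ is a fixed polynomial in $\theta_1,\dots,\theta_{i-1}$. That of $\partial_yP_i(0,\cdot)/I$ is $\theta_i$ plus such a polynomial. By (6.2) and induction, every $\theta_i$ depends only on $\nu$. These are the numbers $c_{0l}$ ($l\ge1$) and $c_{1l}$ ($l\ge0$).

Finally, (6.4) modulo $s_1^4$ involves $\theta$ only modulo $s_1^2$. So $\zeta$ modulo $s_1^4$ is independent of $u_0$, and therefore so are $U_{0l}$ and $U_{1l}$.

### 6.4. The first two corrections

By (6.5), $P_1=Ic_{10}(y-1)$ and $\partial_LP_2=Ic_{01}(y-1)$. So (6.2) reads
$$V_1(0)=0,\qquad V_1'(0)=c_{10},\qquad V_2(0,L)=-c_{10},\qquad\partial_L\partial_\eta V_2(0,L)=c_{01}.$$
Let dots now denote $\partial_\alpha$, and let $\psi=\Gamma'/\Gamma$. From (5.4) and the heat equation,
$$e_\alpha(0)=\frac1{\Gamma(1+\alpha)},\qquad e_\alpha'=-e_{\alpha-1/2},$$
$$(\mathcal A-\alpha)e_\alpha=0,\qquad(\mathcal A-\alpha)\dot e_\alpha=e_\alpha,\qquad(\mathcal A-\alpha)\ddot e_\alpha=2\dot e_\alpha.$$
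Put $\omega=-\nu-\frac12\in\{-1,-2\}$ and $K=\nu\Gamma(1-\nu)$. Expanding $1/\Gamma$ at $0$ and at $-1$ gives
$$e_\omega(0)=0,\qquad\dot e_\omega(0)=(-1)^{\nu-1/2},\qquad\ddot e_\omega(0)=-2\psi(\nu+\tfrac12)\,\dot e_\omega(0).$$

We have $V_0'=\Gamma(1-\nu)e_{-\nu}$, since both sides solve $(\mathcal A+\nu)f=0$ with Cauchy data $(1,0)$. The unique decaying solution of (6.1) for $i=1$ with $V_1(0)=0$ is then
$$V_1=K\big(\dot e_{-\nu}+\psi(1-\nu)e_{-\nu}\big).$$
Hence $c_{10}=-K\dot e_\omega(0)$. This equals $-\sqrt\pi/2$ for $\nu=1/2$, and $-3\sqrt\pi$ for $\nu=3/2$.

For $i=2$, the right side of (6.1) is $-\nu K(\dot e_\omega+\psi(1-\nu)e_\omega)$. Its decaying solutions are
$$V_2=(qL+q')e_\omega+\big(q-\nu K\psi(1-\nu)\big)\dot e_\omega-\tfrac12\nu K\ddot e_\omega,$$
with constants $q,q'$. The condition $V_2(0,L)=K\dot e_\omega(0)$ gives
$$q=K\big[1+\nu\psi(1-\nu)-\nu\psi(\nu+\tfrac12)\big].$$
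Therefore
$$c_{01}=qe_\omega'(0)=-\frac q{\Gamma(-\nu)}=\nu^2\big[1+\nu\psi(1-\nu)-\nu\psi(\nu+\tfrac12)\big].$$
Now $\psi(\frac12)-\psi(1)=-2\log2$ and $\psi(-\frac12)-\psi(2)=1-2\log2$. So $c_{01}=\frac14(1-\log2)$ for $\nu=1/2$, and $c_{01}=\frac98(5-6\log2)$ for $\nu=3/2$. This completes the proof of Theorem 2. ∎
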